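\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\bF}{{\mathbf{F}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\Aut}{{\operatorname{Aut}}}
\newcommand{\Out}{{\operatorname{Out}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\Sym}{{\operatorname{Sym}}}
\newcommand{\Alt}{{\operatorname{Alt}}}
\newcommand{\lcm}{{\operatorname{lcm}}}
\let\nor=\trianglelefteq

\begin{document}

\title{On prime factors of character degrees and abelian subgroups of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group all of whose irreducible character degrees have at most $e$ prime factors, counted with multiplicity. For solvable $G$ it is known that there is an abelian subgroup whose index has $O(e)$ prime factors. We show that no linear bound holds for arbitrary groups, and that the best possible bound is
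\[
\frac{e(\log\log e+\beta)}{1+\log 2}+o(e),\qquad \beta=1.03465\ldots .
\]

We also show that the largest number of prime factors of a character degree of $\Sym(n)$ is asymptotic to $(1+\log 2)n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. By a theorem of It\^o, the degree of every irreducible character of $G$ divides the index of every abelian normal subgroup. It is natural to ask for a converse: if the character degrees have few prime factors, must the same be true of the index of some abelian subgroup?

Let $\Omega(n)$ be the number of prime factors of $n$ counted with multiplicity, and put
\[
e(G)=\max\{\Omega(\chi(1)) \mid \chi\in\Irr(G)\}.
\]
Let $f(e)$ be the least integer such that every finite group $G$ with $e(G)\le e$ has an abelian subgroup $A$ with $\Omega(|G:A|)\le f(e)$.

Isaacs and Passman \cite{IP} showed that if all the degrees divide $p^e$ for a prime $p$, then $G$ has an abelian subgroup of index dividing $p^{4e}$. Moret\'o and Wolf \cite{MW} proved that, for solvable $G$, the index $|G:\bF(G)|$ of the Fitting subgroup divides a product of at most $19$ character degrees. Together these results give a bound that is linear in $e$ for solvable groups.

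For arbitrary groups, Gluck \cite{Gluck} found an abelian subgroup whose index is polynomially bounded by the largest character degree. Moret\'o \cite{Mor} took up the corresponding problem for $\Omega$ and obtained an almost quadratic upper bound for $f(e)$. Yang \cite{Y1,Y2} improved this to almost linear upper bounds. As far as we know, it has remained open whether the linear bound for solvable groups extends to all finite groups.

In this paper we show that it does not, and we determine $f(e)$ up to $o(e)$. Let $\gamma$ be Euler's constant, and put
\[
\beta=\gamma+\sum_p\Big(\log\big(1-\tfrac1p\big)+\tfrac1{p-1}\Big)=1.03465\ldots .
\]

\begin{thmA}
As $e\to\infty$,
\[
f(e)=\frac{e(\log\log e+\beta)}{1+\log 2}+O\Big(\frac{e(\log\log e)^2}{\log e}\Big).
\]
The same formula holds if $A$ is required to be normal or characteristic, and also if $A$ is replaced by $\bF(G)$. In each case the bound is attained, up to the error term, by the groups $C_2\wr\Sym(n)$.
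\end{thmA}

We do not claim the order of magnitude $O(e\log\log e)$ of the upper bound as new. The content of Theorem A is the matching lower bound and the two constants.

The failure of linearity is caused by large alternating composition factors and by nothing else. In fact, there is a formula for each individual group.

\begin{thmB}
Let $G$ be a finite group, and let $\Alt(n_1),\dots,\Alt(n_k)$, where $n_i\ge5$, be its alternating composition factors, listed with multiplicity. Then $\sum_i n_i=O(e(G))$ and
\[
\min_A\Omega(|G:A|)=\sum_{i=1}^k n_i\log\log n_i+O(e(G)),
\]
whether $A$ runs over all abelian subgroups or over the characteristic ones. In particular, if $d\ge5$ and $n_i\le d$ for all $i$, then the minimum is $O(e(G)\log\log d)$.
\end{thmB}

\bigskip

A lower bound for $f(e)$ requires an upper bound for \emph{all} the character degrees of some group. The order of $\Sym(n)$ has about $n\log\log n$ prime factors, and any one prime $p\ge 5$ divides some degree to the full power, by the theorem of Granville and Ono \cite{GO}. We use the large sieve to show that a single degree cannot come close to doing this for many small primes at once.

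\begin{thmC}
We have $\displaystyle e(\Sym(n))=(1+\log 2)\,n+O\Big(\frac{n\log\log n}{\log n}\Big)$.
\end{thmC}

The term $n$ comes from the prime $2$, and the term $n\log2$ comes from the primes larger than $\sqrt n$. The classification of finite simple groups is used only for the upper bounds in Theorems A and B.

\section{An orbit theorem for alternating groups}\label{sec:orbit}

In this section we show that a quotient $\Alt(n)$ always adds about $(1+\log2)n$ prime factors to some character degree, however it acts on the characters of the normal subgroup below it.

The following notation is used throughout.
\begin{enumerate}
\item All groups are finite, logarithms are natural, and implied constants are absolute.
\item We put $\kappa=1+\log2$ and $L(x)=\log\log(x+2)$.
\item The exponent of a prime $p$ in a rational number $x$ is $\nu_p(x)$.
\item The letter $t$ always denotes a prime power greater than $1$.
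\item If $N\nor M$ and $\theta\in\Irr(N)$, then $\Irr(M|\theta)$ is the set of irreducible characters of $M$ lying over $\theta$.
\end{enumerate}

The estimates of Chebyshev and Mertens \cite[Chapter XXII]{HW} give, for $x\ge2$,
\begin{equation}\label{mertens}
\sum_{t\le x}1=O\Big(\frac{x}{\log x}\Big),\qquad \sum_{t\le x}\frac1t=\log\log x+\beta+O\Big(\frac1{\log x}\Big).
\end{equation}
The same estimates hold for sums over primes, with another constant in place of $\beta$. Since $\Omega(n!)=\sum_t\lfloor n/t\rfloor$, we have
\begin{equation}\label{factorial}
\Omega(n!)=n(L(n)+\beta)+O\Big(\frac n{\log(n+1)}\Big)\qquad(n\ge1).
\end{equation}

We begin with two explicit characters. Their labels are small perturbations of the partitions that occur in the $2$-blocks of weight zero (see \cite{BO} for the spin case).

\begin{lemma}\label{explicit}
Let $n\ge8$. Then $\Alt(n)$ has an irreducible character $\chi$ with $\Omega(\chi(1))\ge\kappa n-O(n/\log n)$, and $2.\Alt(n)$ has a faithful irreducible character with the same property.
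\end{lemma}

\begin{proof}
On restriction to a subgroup of index $2$, an irreducible degree is at worst halved. So we may work in $\Sym(n)$ and in a double cover of it. As
\[
\sum_{12\sqrt n<p\le n}\lfloor n/p\rfloor=n\log2+O(n/\log n),
\]
it is enough to find in each case a degree $D$ with $\nu_2(D)\ge n-O(\sqrt n\log n)$ and with $\nu_p(D)\ge\nu_p(n!)$ for all primes $p>12\sqrt n$.

Write $n=r(r+1)/2+s$ with $0\le s\le r$, and let $\lambda=(r+s,r-1,\dots,2,1)$. All hook lengths of $\lambda$ are at most $3r\le 12\sqrt n$. Those outside the first row are odd, and the first row has at most $2r$ cells. By the hook formula, $D=\chi^\lambda(1)$ is as required.

Next write $n=l(2l-1)+s$ with $0\le s\le4l$, and let $\mu=(4l-3+s,4l-7,\dots,5,1)$. This partition has $l\le\sqrt n$ distinct parts. By Schur's formula \cite{HH}, it labels a spin character of degree
\[
D=2^{\lfloor(n-l)/2\rfloor}\,\frac{n!}{\mu_1!\cdots\mu_l!}\,\prod_{i<j}\frac{\mu_i-\mu_j}{\mu_i+\mu_j}.
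\]
No prime larger than $12l$ divides a denominator here. If $2\le i<j$, then $\mu_i-\mu_j=4(j-i)$ and $\mu_i+\mu_j\equiv2\pmod4$. These pairs therefore contribute
\[
\binom{l-1}2+\sum_{k=1}^{l-2}\nu_2(k!)=l^2-O(l\log l)=\frac n2-O(\sqrt n\log n)
\]
to $\nu_2(D)$. The pairs with $i=1$ contribute at least $-l\log_2(2n)$, and the multinomial coefficient is an integer. Hence $\nu_2(D)\ge n-O(\sqrt n\log n)$.
\end{proof}

We shall use the theorem of Praeger and Saxl \cite{PS} that a primitive group of degree $n$ not containing $\Alt(n)$ has order at most $4^n$.

\begin{lemma}\label{subgroups}
There is a constant $c>0$ with the following property. If $n\ge3$ and $H<\Alt(n)$, then there are a subgroup $K$ with $H\le K\le\Alt(n)$ and positive integers $k_1,\dots,k_r$, with $r\ge2$ and sum $n$, such that $K$ has a normal subgroup isomorphic to $\Alt(k_1)\times\dots\times\Alt(k_r)$ and
\[
\Omega(|\Alt(n):K|)\ge c\,\Omega\Big(\frac{n!}{k_1!\cdots k_r!}\Big).
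\]
\end{lemma}

\begin{proof}
For bounded $n$ we take $K=H$ and all $k_i=1$, and choose $c$ small. So assume that $n$ is large. If $H$ is primitive, the same choice works, because $\Omega(|\Alt(n):H|)\ge\Omega(n!)-2n-1\ge\Omega(n!)/2$ by \eqref{factorial}. If $H$ is intransitive, we take a subgroup $K=(\Sym(k)\times\Sym(n-k))\cap\Alt(n)$ containing $H$. Its index is $\binom nk$.

In the remaining case, $H\le K=(\Sym(k)\wr\Sym(b))\cap\Alt(n)$ with $n=kb$ and $k,b\ge2$. Then $\Alt(k)^b\nor K$, and the index of $K$ is
\[
I=\frac{n!}{(k!)^b\,b!}.
\]
It suffices to show that $\Omega(b!)=O(\Omega(I))$. As $I>1$, we may assume that $b$ is large.

Suppose that $k\ge\log b$. The number $I$ counts the partitions of $n$ points into $b$ blocks of size $k$. Counting only those whose blocks are transversals of a fixed partition into $k$ sets of size $b$, we get $I\ge(b!)^{k-1}$. The prime factors of $I$ are at most $n$, and $\log n=\log k+\log b\le2k$. Thus
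\[
\Omega(I)\ge\frac{(k-1)\log b!}{2k}\ge\frac{\log2}{4}\,\Omega(b!).
\]

Suppose that $k<\log b$. Then $L(k)=o(L(b))$, and so $b\,\Omega(k!)\le\frac k4\Omega(b!)$ by \eqref{factorial}. Since $(b!)^k$ divides $n!$, we obtain
\[
\Omega(I)\ge(k-1)\Omega(b!)-b\,\Omega(k!)\ge\tfrac12\Omega(b!).\qedhere
\]
\end{proof}

For a group $X$, let $g(X)$ be the largest integer with the following property: whenever $N\nor M$, $M/N\cong X$ and $\theta\in\Irr(N)$, there is $\chi\in\Irr(M|\theta)$ with $\Omega(\chi(1)/\theta(1))\ge g(X)$. Clearly $g(X)\ge0$. For $Y\nor X$, the definition gives
\begin{equation}\label{additive}
g(X)\ge g(Y)+g(X/Y)\qquad\text{and}\qquad e(X)\ge e(Y)+g(X/Y).
\end{equation}
If $X$ is nonabelian, then $g(X)\ge1$. Indeed, if $\theta$ does not extend to $M$, then every $\chi\in\Irr(M|\theta)$ has degree larger than $\theta(1)$. If it does extend, we apply Gallagher's theorem \cite[Corollary 6.17]{Isaacs}. We write $g(n)$ for $g(\Alt(n))$.

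\begin{prop}\label{orbit}
We have $g(n)\ge\kappa n-O(n/\log n)$. In particular, $n=O(g(n))$ for $n\ge5$.
\end{prop}

\begin{proof}
Let $h(n)=\kappa n-C_0n/\log(n+1)$. We choose the constant $C_0$ so large that $h(n)\le0$ for $n<8$, and that both characters in Lemma \ref{explicit} satisfy $\Omega(\chi(1))\ge h(n)$ for $n\ge8$.

Step 1. We show by induction that for every $n\ge1$ there are positive integers $k_1,\dots,k_r$ with sum $n$ such that
\begin{equation}\label{claim}
g(n)\ge c\,\Omega\Big(\frac{n!}{k_1!\cdots k_r!}\Big)+\sum_j h(k_j).
\end{equation}
For $n<8$ we take $r=1$. Let $n\ge8$. Choose $M$, $N$ and $\theta$ with $M/N=\Alt(n)$ such that the largest value of $\Omega(\chi(1)/\theta(1))$ on $\Irr(M|\theta)$ is exactly $g(n)$.

Assume that $\theta$ is invariant in $M$. Then the ratios $\chi(1)/\theta(1)$ are the degrees of the irreducible projective representations of $\Alt(n)$ with some fixed factor set \cite[Chapter 11]{Isaacs}. The Schur multiplier has order $2$, so they are either the degrees of $\Alt(n)$ or the faithful degrees of $2.\Alt(n)$. By Lemma \ref{explicit}, \eqref{claim} holds with $r=1$.

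Assume now that the stabilizer $H$ of $\theta$ in $\Alt(n)$ is proper. Take $K$ and $k_1,\dots,k_r$ from Lemma \ref{subgroups}, and let $M_1$ be the preimage of $K$ in $M$. By \eqref{additive}, there is $\psi\in\Irr(M_1|\theta)$ with $\Omega(\psi(1)/\theta(1))\ge\sum_ig(k_i)$. Since $M_1$ contains the inertia group of $\theta$, the Clifford correspondence shows that $\psi^M$ is irreducible. Therefore
\[
g(n)\ge c\,\Omega\Big(\frac{n!}{k_1!\cdots k_r!}\Big)+\sum_ig(k_i).
\]
We apply the inductive hypothesis to each $k_i<n$. Multinomial coefficients multiply under refinement, and \eqref{claim} follows.

Step 2. By \eqref{claim} and \eqref{factorial}, there is a constant $C_1$ such that
\[
g(n)-\kappa n\ge\sum_jk_j\Big(c\big(L(n)-L(k_j)\big)-\frac{C_1}{\log(k_j+1)}\Big).
\]
Let $n$ be large. If $k_j\ge\sqrt n$, the expression in the large parentheses is at least $-2C_1/\log n$. If $k_j<\sqrt n$, then $L(n)-L(k_j)\ge1/2$, and so the expression is nonnegative as soon as $\log(k_j+1)\ge2C_1/c$. For the finitely many remaining values of $k_j$, it is nonnegative because $L(n)$ is large. Hence $g(n)\ge\kappa n-2C_1n/\log n$.

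The last assertion follows because $g(n)\ge1$ for $n\ge5$.
\end{proof}

\section{Character degrees of symmetric groups}\label{sec:sym}

In this section we prove Theorem C. We fix a partition $\lambda$ of $n$, and for $m\ge2$ we write $c_m$ for the size of its $m$-core. Exactly $(n-c_m)/m$ hook lengths of $\lambda$ are divisible by $m$ \cite[Section 2.7]{JK}. The hook formula therefore gives
\begin{equation}\label{hook}
\Omega(\chi^\lambda(1))=\sum_{t\le n}\Big(\Big\lfloor\frac nt\Big\rfloor-\frac{n-c_t}t\Big)\le\sum_{t\le n}\frac{c_t}t.
\end{equation}

Let $(a_1,\dots,a_d\mid b_1,\dots,b_d)$ be the Frobenius symbol of $\lambda$, so that $d\le\sqrt n$. Define $u(j)=1$ if $j$ is one of the $a_i$, $u(j)=-1$ if $j$ is one of the $-b_i-1$, and $u(j)=0$ for all other integers $j$. Equivalently, $u$ is the indicator function of $\{\lambda_i-i\mid i\ge1\}$ minus that of the negative integers. We have
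\begin{equation}\label{mass}
\sum_ju(j)=0,\qquad\sum_j|u(j)|\le2\sqrt n,\qquad\sum_j\big(j+\tfrac12\big)u(j)=\sum_j\big|j+\tfrac12\big|\,|u(j)|=n.
\end{equation}
For a root of unity $\zeta\ne1$, put
\[
U(\zeta)=\sum_ju(j)\zeta^j,\qquad w(\zeta)=\frac12\Big|U(\zeta)+\frac1{\zeta-1}\Big|^2.
\]
The next lemma is the Fourier transform of the formula of Garvan, Kim and Stanton \cite{GKS} for the size of a core. Its point is that $w(\zeta)$ does not depend on $m$.

\begin{lemma}\label{fourier}
For every $m\ge2$,
\[
c_m+\frac{m^2-1}{24}=\sum_{\zeta^m=1,\ \zeta\ne1}w(\zeta).
\]
\end{lemma}

\begin{proof}
For $0\le r<m$, let $x_r$ be the sum of the $u(j)$ with $j\equiv r\pmod m$. Then $\sum_rx_r=0$. Removing a rim $m$-hook lowers one element of $\{\lambda_i-i\}$ by $m$, and so does not change the $x_r$. Hence the set that corresponds to the $m$-core is $\bigcup_r\{r+mk\mid k<x_r\}$. The last formula in \eqref{mass}, applied to the core, gives
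\[
c_m=\sum_r\Big(\big(r+\tfrac12\big)x_r+\frac m2x_r(x_r-1)\Big)=\frac m2\sum_rx_r^2+\sum_rrx_r .
\]
Put $y_r=x_r+\big(r-\frac{m-1}2\big)/m$. Then $\sum_ry_r=0$ and $\frac m2\sum_ry_r^2=c_m+(m^2-1)/24$. If $\zeta^m=1$ and $\zeta\ne1$, then $\sum_rr\zeta^r=m/(\zeta-1)$, and so $\sum_ry_r\zeta^r=U(\zeta)+1/(\zeta-1)$. The result now follows from Parseval's identity.
\end{proof}

We use the large sieve in the following form \cite{MV}. Let $Z$ be a set of points $\exp(2\pi i\alpha)$ whose parameters $\alpha$ are at distance at least $\delta$ from one another modulo $1$, and let $J$ be an interval of integers. Then for any complex numbers $v_j$,
\[
\sum_{\zeta\in Z}\Big|\sum_{j\in J}v_j\zeta^j\Big|^2\le(|J|+\delta^{-1})\sum_{j\in J}|v_j|^2.
\]

\begin{lemma}\label{sieve}
If $2\le Q\le\sqrt n$, then
\[
\sum_{Q<t\le2Q}\frac{c_t}t=O\Big(\Big(\frac nQ+Q\sqrt n\Big)\log Q\Big).
\]
\end{lemma}

\begin{proof}
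The prime powers in $(Q,2Q]$ are pairwise coprime, so no two of them have a nontrivial root of unity in common. Let $Z$ be the set of all these nontrivial roots. Then $|Z|\le4Q^2$, and we may take $\delta^{-1}=4Q^2$.

Let $K=\lceil\log_2Q\rceil$, and write $U=U_0+\dots+U_K+U_\infty$ as follows. The sum $U_0$ collects the terms with $|j+\frac12|\le\sqrt n$. For $1\le k\le K$, the sum $U_k$ collects those with $2^{k-1}\sqrt n<|j+\frac12|\le2^k\sqrt n$. The remaining terms form $U_\infty$. Let $N_k$ be the number of nonzero terms of $U_k$. By \eqref{mass},
\[
\sum_{k=0}^KN_k\le2\sqrt n,\qquad\sum_{k=0}^K2^k\sqrt n\,N_k\le4n,\qquad N_\infty\le\frac{\sqrt n}Q.
\]
The large sieve gives
\[
\sum_{k=0}^K\sum_{\zeta\in Z}|U_k(\zeta)|^2\le\sum_{k=0}^K(3\cdot2^k\sqrt n+4Q^2)N_k\le12n+8Q^2\sqrt n,
\]
while trivially $\sum_{\zeta\in Z}|U_\infty(\zeta)|^2\le|Z|N_\infty^2\le4n$. By the Cauchy--Schwarz inequality,
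\[
\sum_{\zeta\in Z}|U(\zeta)|^2\le(K+2)(16n+8Q^2\sqrt n).
\]

Now $w(\zeta)\le|U(\zeta)|^2+|\zeta-1|^{-2}$, and the sum of $|\zeta-1|^{-2}$ over the nontrivial $t$-th roots of unity is $(t^2-1)/12$. Thus Lemma \ref{fourier} yields
\[
\sum_{Q<t\le2Q}c_t\le\sum_{\zeta\in Z}|U(\zeta)|^2+O(Q^3).
\]
Dividing by $Q$ and using $Q\le\sqrt n$, we obtain the result.
\end{proof}

\begin{proof}[Proof of Theorem C]
The lower bound follows from Lemma \ref{explicit}. For the upper bound, let $n$ be large and put
\[
y=\frac{\log n}{10},\qquad z=\frac{\sqrt n}{(\log n)^2}.
\]
We split the last sum in \eqref{hook} into three ranges.

(1) $t\le y$. Let $T$ be the least common multiple of the positive integers up to $y$. By Chebyshev's estimate, $T\le n^{1/4}$. For a fixed $\zeta\ne1$, the prime powers $t$ with $\zeta^t=1$ are powers of a single prime, so the sum of their reciprocals is at most $1$. Applying Lemma \ref{fourier} first to each $t$ and then to $T$, we get
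\[
\sum_{t\le y}\frac{c_t}t\le\sum_{\zeta^T=1,\ \zeta\ne1}w(\zeta)\sum_{t:\ \zeta^t=1}\frac1t\le c_T+\frac{T^2}{24}\le n+\sqrt n.
\]

(2) $y<t\le z$. We sum Lemma \ref{sieve} over the values $Q=2^iy\le z$, where $i\ge0$. This range contributes
\[
O\Big(\frac{n\log y}y+z\sqrt n\log n\Big)=O\Big(\frac{n\log\log n}{\log n}\Big).
\]

(3) $z<t\le n$. Here we use $c_t\le n$. By \eqref{mertens}, this range contributes at most
\[
n\Big(\log\log n-\log\log z+O\Big(\frac1{\log n}\Big)\Big)=n\log2+O\Big(\frac{n\log\log n}{\log n}\Big).
\]

Adding the three estimates completes the proof.
\end{proof}

\section{Abelian subgroups of arbitrary groups}\label{sec:general}

We now turn to Theorems A and B. As is usual in problems of this kind, we treat solvable groups, simple groups and permutation groups separately, and then combine the bounds. The constants in Theorem A come from doing the last step by means of Proposition \ref{orbit}.

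\begin{lemma}\label{solvable}
A solvable group $R$ has a characteristic abelian subgroup $A$ with $\Omega(|R:A|)\le27e(R)$.
\end{lemma}

\begin{proof}
By the theorem of Moret\'o and Wolf \cite{MW} quoted in the introduction, $\Omega(|R:\bF(R)|)\le19e(R)$. Let $P$ be the Sylow $p$-subgroup of $\bF(R)$. By the theorem of Isaacs and Passman \cite{IP}, $P$ has an abelian subgroup of index at most $p^{4e(P)}$. By the Chermak--Delgado theorem \cite[Theorem 1.41]{FGT}, it then has a characteristic abelian subgroup of index at most $p^{8e(P)}$. Let $A$ be the product of these subgroups. Since $\sum_Pe(P)=e(\bF(R))\le e(R)$, the result follows.
\end{proof}

The next lemma uses the standard device of choosing tori of nearly coprime orders.

\begin{lemma}\label{simple}
There is a constant $C_2$ such that $\Omega(|\Aut(S)|)\le C_2\,e(S)$ for every nonabelian simple group $S$ that is not an alternating group.
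\end{lemma}

\begin{proof}
Since $e(S)\ge1$, we may ignore finitely many groups. So let $S$ be the derived subgroup of $G=\bG^F$, where $\bG$ is a simple algebraic group of adjoint type and rank $r$ in characteristic $p$. Let $q$ be the absolute value of the eigenvalues of $F$ on the character group of an $F$-stable maximal torus. Write $|S|_p=p^s$.

The Steinberg character shows that $s\le e(S)$. From the orders of the groups and of their outer automorphism groups, we have $r\le s$, $|G:S|\le r+1$ and $|\Out(S)|\le6s(s+1)$. In particular, $e(G)\le e(S)+\Omega(|G:S|)=O(e(S))$. It remains to prove that $\Omega(|G|_{p'})=O(e(G))$.

Let $\bG^*$ be the dual group, which is simply connected, and denote its Frobenius map also by $F$. Call an $F$-stable maximal torus $\bT$ of $\bG^*$ \emph{good} if $\bT^F$ contains a regular element, that is, one in the kernel of no root. The centralizer of such an element is $\bT$, and so $G$ has an irreducible character of degree $|G|_{p'}/|\bT^F|$ \cite[Theorem 8.4.8]{Carter}. The least common multiple of these degrees, for good tori $\bT_1,\dots,\bT_k$, is $|G|_{p'}/\gcd_i|\bT_i^F|$. Hence
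\begin{equation}\label{tori}
\Omega(|G|_{p'})\le k\,e(G)+\Omega\big(\gcd\nolimits_i|\bT_i^F|\big).
\end{equation}

(1) Assume that $r\le8$. We may suppose that $q$ is large. The elements of $\bT^F$ in the kernel of a given root lie in the intersection of the kernels of all the roots in its $F$-orbit. This is an $F$-stable subgroup of dimension at most $r-1$ with boundedly many components, so it has $O((q+1)^{r-1})$ fixed points. As $|\bT^F|\ge(q-1)^r$, every $\bT$ is good.

Let $W$ be the Weyl group and $V$ its reflection representation. The orders of the tori are the numbers $\det(q-\phi w)$ for $w\in W$, where $\phi$ is a fixed linear map of finite order on $V$ \cite[Section 3.3]{Carter}. Since $W$ fixes no nonzero vector of $\bigwedge^iV$ for $i\ge1$, we have
\[
\sum_{w\in W}\det(q-\phi w)=|W|q^r .
\]
Here $q^r$ is a power of $p$, and the orders of the tori are prime to $p$. Their greatest common divisor therefore divides $|W|$, and \eqref{tori} gives the result.

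(2) Assume that $r\ge9$ and that $(\bG^*)^F$ is $\mathrm{SL}_n(q)$ or $\mathrm{SU}_n(q)$, where $n=r+1$. Put $v=q$ or $v=-q$, respectively. There are cyclic maximal tori of orders $|(v^n-1)/(v-1)|$ and $|v^{n-1}-1|$. A generator has eigenvalues $x,x^v,\dots,x^{v^{m-1}}$, where $m=n$ or $n-1$ respectively, and $x$ has the same order as the torus. In the second case there is one further eigenvalue, which is fixed by the $v$-th power map.

The order of $x$ is at least $(q^m-1)/(q+1)>q^{m/2}+1$, so it does not divide $v^j-1$ for any proper divisor $j$ of $m$. Thus all the eigenvalues are distinct, and both tori are good. The greatest common divisor of their orders divides both $v-1$ and $(v^n-1)/(v-1)$, and hence divides $n$. Since $\Omega(n)\le r\le s$, we are done by \eqref{tori}.

(3) Assume that $r\ge9$ and that $\bG^*$ has type $B$, $C$ or $D$. Let $m=r$ in types $B$ and $C$, and $m=r-1$ in type $D$. For $\epsilon=\pm1$, the corresponding symplectic or special orthogonal group has a maximal torus of order $(q^m-\epsilon)a_\epsilon$. Here $a_\epsilon=1$ in types $B$ and $C$, while $\{a_1,a_{-1}\}=\{q-1,q+1\}$ in type $D$.

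This torus contains a square with eigenvalues $x^{\pm q^i}$ for $0\le i<m$ and all other eigenvalues $1$, where $x^{q^m}=x^\epsilon$ and $x$ has order at least $(q^m-1)/2$. If two of the $2m$ numbers $x^{\pm q^i}$ were equal, then the order of $x$ would be at most $q^{m/2}+1$, which is false. So this element is regular. The isogeny from $\bG^*$ has kernel of order at most $2$, so squares in the finite torus lift to $F$-fixed points. Isogenous tori have the same order. We thus obtain two good tori, and the greatest common divisor of their orders divides $2(q^2-1)$. As $(q^2-1)^8$ divides $|G|_{p'}$, \eqref{tori} gives
\[
\Omega(|G|_{p'})\le2e(G)+1+\tfrac18\Omega(|G|_{p'}),
\]
and the result follows.
\end{proof}

For a group $X$, let $\alpha(X)$ be the sum of $\Omega(n!)$ over the composition factors $\Alt(n)$ of $X$ with $n\ge5$, counted with multiplicity.

\begin{lemma}\label{perm}
If $X\le\Sym(m)$ has $o$ orbits, then $\Omega(|X|)\le\alpha(X)+4(m-o)$.
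\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Both $\Omega(|X|)$ and $\alpha(X)$ are additive in extensions.

If $X$ is intransitive, let $N$ be the kernel of its action on one orbit. Then $N$ acts faithfully on the remaining points, with at least $o-1$ orbits, and we apply induction to $X/N$ and $N$.

If $X$ is transitive and has a system of $b$ blocks with $1<b<m$, let $N$ be the kernel of the action on the blocks. Then $N$ has at least $b$ orbits. We apply the intransitive case to $N$ and induction to $X/N$, and note that $4(m-b)+4(b-1)=4(m-1)$.

Finally let $X$ be primitive. If $m\ge5$ and $X\ge\Alt(m)$, then $\Omega(|X|)\le\alpha(X)$. Otherwise $|X|\le4^m$, and so $\Omega(|X|)\le2m\le4(m-1)$.
\end{proof}

\begin{prop}\label{main}
Let $\Alt(n_1),\dots,\Alt(n_k)$, where $n_i\ge5$, be the alternating composition factors of $G$, and put $D=e(G)-\sum_ig(n_i)$. Then $D\ge0$, and $G$ has a characteristic abelian subgroup $A$ with
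\[
\Omega(|G:A|)\le\sum_{i=1}^k\big(\Omega(n_i!)+5\big)+(31+C_2)D.
\]
\end{prop}

\begin{proof}
Let $R$ be the solvable radical of $G$, and let $\bar G=G/R$. By \eqref{additive}, $e(G)\ge e(R)+\sum_ig(n_i)$, so $0\le e(R)\le D$. By Lemma \ref{solvable}, $R$ has a characteristic abelian subgroup $A$ with $\Omega(|R:A|)\le27D$. This subgroup is characteristic in $G$.

Write the socle of $\bar G$ as $S_1\times\dots\times S_m$, with each $S_j$ nonabelian simple. Let $T$ be the product of those $S_j$ that are not alternating. Then $T\nor\bar G$, and all the $\Alt(n_i)$ are composition factors of $\bar G/T$. Using \eqref{additive} again, we get
\[
\sum_{S_j\le T}e(S_j)=e(T)\le e(\bar G)-\sum_ig(n_i)\le D.
\]
In particular, $m\le D+k$.

Let $K$ be the kernel of the action of $\bar G$ on $\{S_1,\dots,S_m\}$. Then $K$ contains the socle and embeds in $\prod_j\Aut(S_j)$. Since $|\Aut(\Alt(n))|$ divides $2\cdot n!$, Lemma \ref{simple} gives
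\[
\Omega(|K|)\le\alpha(K)+k+C_2D.
\]
By Lemma \ref{perm},
\[
\Omega(|\bar G:K|)\le\alpha(\bar G/K)+4(D+k).
\]
The result follows on adding the bounds for $|R:A|$, $|K|$ and $|\bar G:K|$.
\end{proof}

For the lower bounds we need one simple observation:
\begin{equation}\label{abelian}
\Omega(|A|)\le m/2\quad\text{for every abelian subgroup }A\le\Sym(m).
\end{equation}
Indeed, $A$ acts regularly on each of its orbits, so $|A|$ divides the product of the orbit lengths, and $\Omega(l)\le l/2$ for every $l\ge1$.

\begin{proof}[Proof of Theorem B]
By Propositions \ref{orbit} and \ref{main}, $\sum_in_i=O(\sum_ig(n_i))=O(e(G))$. The upper bound now follows from Proposition \ref{main} and \eqref{factorial}.

Conversely, let $A$ be any abelian subgroup, and let $(G_j)$ be a composition series of $G$. Then $|G:A|$ is the product of the indices of the abelian subgroups $(A\cap G_j)G_{j-1}/G_{j-1}$ in the factors $G_j/G_{j-1}$. By \eqref{abelian} and \eqref{factorial},
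\[
\Omega(|G:A|)\ge\sum_i\Big(\Omega(n_i!)-1-\frac{n_i}2\Big)=\sum_in_i\log\log n_i-O(e(G)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $e$ be large, and put $\Lambda=(L(e)+\beta)/\kappa$.

Step 1. The upper bound. Let $e(G)\le e$, and keep the notation of Proposition \ref{main}. Let $n$ be one of the $n_i$. Then $g(n)\le e$, and so $n=O(e)$. By \eqref{factorial} and Proposition \ref{orbit},
\[
\frac{\Omega(n!)+5}{g(n)}\le\frac{L(n)+\beta}\kappa+O\Big(\frac{L(n)}{\log n}\Big).
\]
If $n\ge\sqrt e$, the right side is at most $\Lambda+O(L(e)/\log e)$. If $n<\sqrt e$, we claim that it is at most $\Lambda$. For $n$ above an absolute constant, this holds because $L(n)\le L(e)-1/2$ and the error term is less than $1/(2\kappa)$. For the remaining $n$, it holds because $\Lambda$ is large. We also have $31+C_2\le\Lambda$.

Thus Proposition \ref{main} gives a characteristic abelian subgroup $A$ with
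\[
\Omega(|G:A|)\le\Big(\Lambda+O\Big(\frac{L(e)}{\log e}\Big)\Big)\Big(\sum_ig(n_i)+D\Big)\le\Lambda e+O\Big(\frac{e\log\log e}{\log e}\Big).
\]
As $A\le\bF(G)$, the same bound holds for $\Omega(|G:\bF(G)|)$.

Step 2. The lower bound. Let $G=C_2\wr\Sym(n)$. Its character degrees are the numbers $\binom nj\chi^\lambda(1)\chi^\mu(1)$, where $\lambda$ is a partition of $j$ and $\mu$ is a partition of $n-j$. Every prime power dividing $\binom nj$ is at most $n$, so $\Omega\big(\binom nj\big)=O(n/\log n)$ by \eqref{mertens}. Theorem C now gives
\[
e(G)\le\kappa n+O\Big(\frac{n\log\log n}{\log n}\Big).
\]
We may therefore choose $n=e/\kappa-O(e\log\log e/\log e)$ with $e(G)\le e$.

Since $G\le\Sym(2n)$, \eqref{abelian} shows that every abelian subgroup $A$ of $G$ has $\Omega(|A|)\le n$. Hence
\[
\Omega(|G:A|)\ge\Omega(2^nn!)-n=\Omega(n!)=\Lambda e+O\Big(\frac{e(\log\log e)^2}{\log e}\Big)
\]
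by \eqref{factorial}. Finally, $|G:\bF(G)|=n!$ for $n\ge5$, which gives the same lower bound for the Fitting subgroup.
\end{proof}

Remark: The error term in Theorem A comes from the upper bound in Theorem C. By Lemma \ref{explicit}, $e(\Sym(n))\ge\kappa n-O(n/\log n)$. If the reverse inequality also holds with error $O(n/\log n)$, then the error in Theorem A improves to $O(e\log\log e/\log e)$. We do not know whether this is the case.

\end{document}
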